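\documentclass{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Claim}{Claim}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Theorem}{Theorem}

\title{Avoidability of long $3$-abelian-squares: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rao and Rosenfeld found an $11$-uniform morphism that sends every abelian-square-free word on four letters to a binary word with no $3$-abelian-square of period at least $3$. Their proof leaves $85\,184$ cases to a computer. We prove the same theorem, for the same morphism, by hand. The proof uses one integer weight on the factors of length $3$ and treats all periods together. It also yields their theorem on $2$-abelian-squares in ternary words.
\end{abstract}

\section{Introduction}

Abelian-squares can be avoided over four letters, by a theorem of Ker\"anen~\cite{keranen}. Over two letters, Entringer, Jackson and Schatz~\cite{ejs} proved that ordinary squares of period at least $3$ can be avoided, whereas long abelian-squares cannot. The $k$-abelian equivalences~\cite{ksz} lie between abelian equivalence and equality, and Rao~\cite{rao} asked for the least $k$ for which a binary word can avoid long $k$-abelian-squares.

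Rao and Rosenfeld~\cite{rr} showed that $k=3$ is enough, and that all periods from $3$ on can then be avoided. They derive this from their main theorem (Theorem~\ref{main} below) about an explicit morphism $h$. Its proof follows the criteria of Carpi~\cite{carpi} and Rao~\cite{rao}. A first computation deals with squares in the image of two letters. A second one runs through $85\,184$ ways of cutting three images, and uses an $8\times4$ matrix and the inverse of one of its submatrices. We know of no other proof. The same authors later avoided $2$-abelian-squares of period more than $60$ in a binary word~\cite{rr2}; that result is also computer-assisted and does not imply Theorem~\ref{main}.

We replace both computations and the linear algebra by a single equation between four small integers. What remains is a list of $33$ sums, printed in full, and four short cases. As in~\cite{carpi,rao,rr}, the aim is to move the ends and the middle of a square to boundaries between images. The tool goes back to Dekking~\cite{dekking}, who gave the letters weights in a finite group so that every image has weight zero, and required cuts of equal weight to share either their left part or their right part. Here the weights are integers, and they are carried by factors instead of letters. Case~1 of our proof is Dekking's argument; the other cases handle the nontrivial solutions of the equation.

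Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:binary} we prove the theorem, and then its ternary companion from~\cite{rr}. Section~\ref{sec:weights} says where the weights come from.

\section{Preliminaries and definitions}\label{sec:prelim}

Let $|u|_z$ be the number of occurrences of $z$ as a factor of $u$, and let $\Psi_k(u)$ be the vector of the numbers $|u|_z$ with $|z|=k$. A non-empty word $uv$ is a \emph{$k$-abelian-square} of \emph{period} $|u|$ if $|u|_z=|v|_z$ whenever $1\le |z|\le k$. For $k=1$ it is an \emph{abelian-square}. As in~\cite{rr}, a morphism is \emph{$(p,k)$-abelian-square-free} if the images of abelian-square-free words have no $k$-abelian-square of period at least $p$ as a factor. It is enough to consider finite words.

Let $f$ be a morphism whose letter images all have the same length $L$ and start with the same word $q$ of length $k-1$. Given a finite word $w$, write
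\[
W=f(w)\,q=W_0W_1W_2\cdots.
\]
The \emph{positions} are the integers $0\le t\le L|w|$, and those divisible by $L$ are the \emph{boundaries}. The \emph{type} of $t$ is the factor of length $k-1$ starting at $t$. Put
\[
P(t)=\Psi_k(W_0\cdots W_{t+k-2}),\qquad V(s,t)=P(t)-P(s).
\]
Thus $P(t)$ counts the $t$ factors of length $k$ that start before $t$, and $V(s,t)=\Psi_k(W_s\cdots W_{t+k-2})$ when $s\le t$.

Suppose that $f(w)$ contains a $k$-abelian-square $uv$ of period $n\ge k$. Let $i$ and $j$ be the positions where $u$ and $v$ start, and let $i'$ and $j'$ be the positions where their suffixes of length $k-1$ start. Then $i<i'=j-k+1$. We call $(i',j)$ the \emph{inner pair} and $(i,j')$ the \emph{outer pair}. The equality $\Psi_k(u)=\Psi_k(v)$ reads
\begin{equation}\label{square}
P(i)+P(j')=P(i')+P(j).
\end{equation}
For $|z|=k-1$, the number $|u|_z-\sum_a|u|_{az}$, with $a$ ranging over the letters, is $1$ if $z$ is a prefix of $u$ and $0$ otherwise. This and the symmetric formula for suffixes give the well-known fact~\cite{ksz} that
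\begin{equation}\label{types}
\text{$i$ and $j$ have the same type, and so do $i'$ and $j'$.}
\end{equation}

\begin{Lemma}\label{round}
Assume that $\Psi_k(f(x)q)$ determines the number of occurrences of each letter in $x$, and that $w$ is abelian-square-free. If three boundaries $I,J,K$ satisfy
\begin{equation}\label{R}\tag{R}
V(i,I)+V(j',K)=V(i',J)+V(j,J),
\end{equation}
then $I=J=K$.
\end{Lemma}

\begin{proof}
Adding \eqref{square} and \eqref{R} gives $P(I)+P(K)=2P(J)$, and summing the coordinates gives $I+K=2J$. The three boundaries therefore delimit the images of two adjacent factors $x,y$ of $w$ with $\Psi_k(f(x)q)=\Psi_k(f(y)q)$. So $y$ is a permutation of $x$, and both are empty.
\end{proof}

\section{Avoiding long $3$-abelian-squares over two letters}\label{sec:binary}

The morphism of Rao and Rosenfeld is
\[
h:\left\{\begin{array}{l}
0\to 00001101010\\
1\to 00011111010\\
2\to 00110100110\\
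3\to 00111001010.
\end{array}\right.
\]

\begin{Theorem}[Rao and Rosenfeld~\cite{rr}]\label{main}
If $w\in\{0,1,2,3\}^*$ is abelian-square-free, then $h(w)$ has no $3$-abelian-square of period at least $3$. In other words, $h$ is $(3,3)$-abelian-square-free.
\end{Theorem}

\begin{proof}
Suppose that $h(w)$ has such a square, and use the notation above with $k=3$ and $q=00$. The word $h(x)00$ has $11|x|$ factors of length $3$, among which $101$, $011$ and $001$ occur
\[
|x|+|x|_0,\qquad |x|+|x|_2\qquad\text{and}\qquad |x|+|x|_2+|x|_3
\]
times. So Lemma~\ref{round} applies, and it suffices to find boundaries, not all equal, that satisfy~\eqref{R}.

Give weight $9$ to $000$ and $001$, weight $-13$ to $101$, and weight $-2$ to the other five words of length $3$. Extend the weight linearly to vectors, and call the weight of $P(t)$ the \emph{height} of $t$. Write $A,B,C,D$ for the types $00,01,10,11$. The \emph{label} of a position is its type, with its height as a subscript. Each $\Psi_3(h(a)00)$ has weight $0$, so every boundary has label $A_0$, and the labels along $h(w)$ are obtained by concatenating rows of Table~\ref{labels}.

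\begin{table}[ht]
\[
\begin{array}{c|lllllllllll}
 &0&1&2&3&4&5&6&7&8&9&10\\ \hline
h(0)&\mathbf{A_0}&\mathbf{A_9}&\mathbf{A_{18}}&\mathbf{B_{27}}&\mathbf{D_{25}}&\mathbf{C_{23}}&B_{10}&C_8&B_{-5}&C_{-7}&\mathbf{A_{-9}}\\
h(1)&\mathbf{A_0}&\mathbf{A_9}&\mathbf{B_{18}}&\mathbf{D_{16}}&\mathbf{D_{14}}&\mathbf{D_{12}}&\mathbf{D_{10}}&C_8&B_{-5}&C_{-7}&\mathbf{A_{-9}}\\
h(2)&\mathbf{A_0}&\mathbf{B_9}&\mathbf{D_7}&\mathbf{C_5}&B_{-8}&C_{-10}&A_{-12}&B_{-3}&D_{-5}&C_{-7}&\mathbf{A_{-9}}\\
h(3)&\mathbf{A_0}&\mathbf{B_9}&\mathbf{D_7}&\mathbf{D_5}&\mathbf{C_3}&A_1&B_{10}&C_8&B_{-5}&C_{-7}&\mathbf{A_{-9}}
\end{array}
\]
\caption{Labels, by position modulo $11$. The bold ones lie in the run of zeros through a boundary or in the next run of ones.}\label{labels}
\end{table}

By \eqref{square} and \eqref{types}, \emph{the inner and outer pairs have the same types and the same total height}. This leaves few possibilities.

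\begin{Claim}\label{sums}
One of the following holds.
\begin{enumerate}
\item The two pairs have the same labels, up to order.
\item All four labels are bold.
\item The labels of $i,i',j,j'$ are $B_{10},D_{10},B_{-5},D_{-5}$.
\item The labels of $i,i',j,j'$ are $A_{-12},C_{-7},A_0,C_5$.
\end{enumerate}
\end{Claim}

Indeed, the heights available for each type are
\begin{align*}
H_A&=\{-12,-9,0,1,9,18\}, & H_B&=\{-8,-5,-3,9,10,18,27\},\\
H_C&=\{-10,-7,3,5,8,23\}, & H_D&=\{-5,5,7,10,12,14,16,25\}.
\end{align*}
The inner positions are at distance $2$. Table~\ref{labels} gives $33$ such pairs of labels: $30$ within a row and $3$ across the end of a row. They are listed in Table~\ref{pairs}, each with all the other pairs of the same types and total height. An entry of types $X,Y$ and total $s$ is obtained by intersecting $s-H_X$ with $H_Y$. For instance, $B_{-5},D_{10}$ has total $5$, and $5-H_B=\{13,10,8,-4,-5,-13,-22\}$ meets $H_D$ in $10$ and $-5$, so its only alternative is $B_{10},D_{-5}$. Exactly two arrows of Table~\ref{pairs} involve a label that is not bold. They give items 3 and 4, which proves the claim.

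\begin{table}[ht]
\footnotesize
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|l}
\text{types}&\text{inner pairs with no alternative}&\text{inner pair}\to\text{its alternatives}\\ \hline
AA& &\mathbf{(-9,9)\to(0,0)};\quad \mathbf{(0,18)\to(9,9)}\\
AB&(-12,-8),\ (-9,-5),\ (-9,9)&\mathbf{(9,27)\to(18,18)};\quad \mathbf{(0,18)\to(-9,27),(9,9)}\\
AC&(1,8)&(0,-7)\to(-12,5)\\
AD&(-12,-5),\ (-9,-5),\ (1,5),\ (18,25)&\mathbf{(0,7)\to(-9,16)};\quad \mathbf{(9,16)\to(0,25),(18,7)}\\
BB&(-5,10)& \\
BC&(-3,-10),\ (-3,-7),\ (9,5),\ (10,3),\ (27,23)& \\
BD&(-8,7),\ (9,5),\ (10,25)&\mathbf{(18,14)\to(27,5)};\quad (-5,10)\to(10,-5)\\
CC&(-10,5),\ (-7,8),\ (8,23)& \\
CD&(8,12)&\mathbf{(3,7)\to(5,5)}\\
DD& &\mathbf{(10,14)\to(12,12)};\quad \mathbf{(12,16)\to(14,14)}
\end{array}
\]
\caption{In row $XY$, the entry $(x,y)$ stands for the unordered pair of labels $X_x,Y_y$. An arrow is printed in bold when all its labels are bold.}\label{pairs}
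\end{table}

We now choose the boundaries in each case.

\medskip\noindent\emph{Case 1.}
In Table~\ref{labels} a label determines its column. In columns $0$ to $5$ it also determines the entries on its left, and in columns $4$ to $10$ the entries on its right. Let $J$ be the boundary nearest to $j$. An inner position $t$ satisfies $-7\le t-J\le5$, so its label determines all the types between $t$ and $J$. Hence, if $s$ is the outer position with the same label, then $s+J-t$ is a boundary and $V(s,s+J-t)=V(t,J)$. Let $I$ and $K$ be the boundaries obtained in this way from $s=i$ and $s=j'$. Then \eqref{R} holds, and $I<J$ because $i$ precedes both inner positions.

\medskip\noindent\emph{Case 2.}
Call a maximal interval of positions with bold labels a \emph{head}. Its types form a prefix of $A^aBD^dC$ with $1\le a,d\le4$, and it contains exactly one boundary, which has type $A$. No label in columns $7$ to $9$ is bold, so $i'$ and $j$ lie in the same head. Let $I,J,K$ be the boundaries in the heads of $i,j,j'$.

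If $t$ lies in the head of a boundary $T$, the coordinates of $V(t,T)$ other than $000$ and $111$ depend only on the type of $t$, and its coordinate $111$ is between $-3$ and $0$. By \eqref{types}, the difference of the two sides of \eqref{R} is therefore zero except for a coordinate $\alpha$ at $000$ and a coordinate $\beta$ at $111$, with $|\beta|\le6$. Its weight $9\alpha-2\beta$ is zero, since the two pairs have the same total height. So $9$ divides $\beta$, whence $\alpha=\beta=0$ and \eqref{R} holds.

If $I=J=K$, then $i<i'<j<j'$ lie in one head. There the positions of each type form an interval, so by \eqref{types} all the $2n-1\ge5$ positions from $i$ to $j'$ have the same type. This contradicts $a,d\le4$.

\medskip\noindent\emph{Case 3.}
Take $I=i+5$, $J=j+3$ and $K=j'+3$. Then $J-I=n-2>0$, and \eqref{R} is the identity
\[
\Psi_3(0101000)+\Psi_3(11000)=\Psi_3(1101000)+\Psi_3(01000).
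\]

\noindent\emph{Case 4.}
Take $I=i-6$, $J=j$ and $K=j'+8$. Then $I<J$, and \eqref{R} is the identity
\[
-\Psi_3(00110100)+\Psi_3(1010011000)=\Psi_3(1000).\qedhere
\]
\end{proof}

Ker\"anen's theorem~\cite{keranen} states that an infinite abelian-square-free word on four letters exists. Its proof is computer-assisted, and it plays no part in Theorem~\ref{main}. As in~\cite{rr}, applying $h$ to such a word gives the following.

\begin{Corollary}
Some infinite binary word has no $3$-abelian-square of period greater than $2$.
\end{Corollary}

\subsection*{$2$-abelian-squares over three letters}

The ternary morphism of~\cite{rr} is
\[
h_2:\quad 0\to00021,\quad 1\to00111,\quad 2\to01121,\quad 3\to01221.
\]

\begin{Theorem}[Rao and Rosenfeld~\cite{rr}]
If $w\in\{0,1,2,3\}^*$ is abelian-square-free, then $h_2(w)$ has no $2$-abelian-square of period at least $2$.
\end{Theorem}

\begin{proof}
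Suppose otherwise, and take $k=2$ and $q=0$, so that types are letters. Lemma~\ref{round} applies, because $10$, $02$, $22$ and $12$ occur $|x|$, $|x|_0$, $|x|_3$ and $|x|_2+|x|_3$ times in $h_2(x)0$. Give weight $3$ to $00$ and $12$, weight $-1$ to $02$, weight $-6$ to $10$, and weight $1$ to the other words of length $2$. Boundaries have height $0$, and the four rows of labels are
\[
0_0\,0_3\,0_6\,2_5\,1_6,\qquad
0_0\,0_3\,1_4\,1_5\,1_6,\qquad
0_0\,1_1\,1_2\,2_5\,1_6,\qquad
0_0\,1_1\,2_4\,2_5\,1_6.
\]
A label determines its column, the entries on its left in columns $0$ to $2$, and the entries on its right in columns $2$ to $4$. If the inner and outer pairs have the same labels, we conclude as in Case~1.

The types $0,1,2$ have the heights $\{0,3,6\}$, $\{1,2,4,5,6\}$ and $\{4,5\}$. Of the $13$ pairs of adjacent labels, only $0_3,1_4$ has an alternative with the same types and total, namely $0_6,1_1$. So the remaining possibility is that $i,i',j,j'$ have labels $1_1,0_3,1_4,0_6$. Take $I=i-1$, $J=j-2$ and $K=j'-2$. Then $J-I=n-1>0$, and \eqref{R} follows from $\Psi_2(01)+\Psi_2(000)=\Psi_2(00)+\Psi_2(001)$. This contradicts Lemma~\ref{round}.
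\end{proof}

\section{Finding the weights}\label{sec:weights}

The weights for $h$ require no search. Each word $z=h(a)00$ has $11$ factors of length $3$ and satisfies
\[
|z|_{000}+|z|_{001}-|z|_{101}=2.
\]
Eleven times the left-hand side, minus twice the number of factors of length $3$, therefore vanishes on all four words. This is the weight used in the proof of Theorem~\ref{main}.

\end{document}
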